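\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\tv}{TV}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Unconditional flocking for general kernels]{Unconditional flocking for weak solutions to Euler-alignment systems with general interaction kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional Euler-alignment system with isothermal pressure. The interaction kernel is even, nonnegative, of bounded variation and positive near the origin; it may have compact support. For $BV$ data of any size, either periodic or confined to a bounded interval, with density uniformly positive on its support, we construct a global entropy weak solution that converges to a uniform flock in total variation. The convergence is exponential, with a rate that does not depend on the size of the data. This extends a theorem of Amadori and Christoforou for constant kernels. We find the optimal rate for constant kernels and, in the periodic case, for all kernels.
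\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Alignment of velocities is the basic mechanism in the models of self-organization that go back to Cucker and Smale~\cite{CS}. This paper is about weak solutions of the hydrodynamic model
\begin{equation}\label{eq:sys}
\begin{cases}
\partial_t\rho+\partial_x m=0,\\
\partial_t m+\partial_x\big(\rho v^2+p(\rho)\big)=F:=\displaystyle\int K(x-x')\rho(x,t)\rho(x',t)\big(v(x',t)-v(x,t)\big)\,dx',
\end{cases}
\end{equation}
with density $\rho$, velocity $v$, momentum $m=\rho v$ and pressure $p(\rho)=\alpha^2\rho$, $\alpha>0$. Karper, Mellet and Trivisa~\cite{KMT} derived it from a kinetic equation with noise. We assume that
\begin{equation}\label{hyp:K}
K\ge0\ \text{ is even},\qquad \tv K<\infty,\qquad K\ge K_0\ \text{ on }(-R,R)
\end{equation}
for some $K_0,R>0$. Examples are the all-to-all kernel $K\equiv K_0$, the Cucker--Smale kernels $(1+x^2)^{-\beta}$ for every $\beta>0$, and the indicator function of $(-R,R)$. Among bounded nonnegative kernels that are non-increasing in $|x|$, only the zero kernel is excluded.

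The $BV$ theory of \eqref{eq:sys} with large data has been developed for the all-to-all kernel, for which the force reduces to a local friction. Amadori and Christoforou~\cite{AC1} introduced \emph{entropy weak solutions with concentration} for compactly supported data and proved their global existence. In \cite[Theorem 1.1]{AC2} they showed that these solutions flock exponentially fast for all data, with a rate obtained by contradiction. Periodic solutions for the same kernel were constructed in~\cite{AChC}.

For non-constant kernels, Choi~\cite{Choi} treated small smooth periodic solutions, and finite-energy solutions for polytropic pressures were obtained in~\cite{CCYZ}. The closest result is due to Amadori, Christoforou and Cipollone~\cite{ACCi}. They allow general pressures and integrable kernels with positive infimum, and prove exponential $L^2$ decay of a periodic entropy solution, provided that it exists and that its density stays between two positive constants. They defer existence to future work.

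We first take the data of \cite{AC2}:
\begin{equation}\label{hyp:data}
(\rho_0,m_0)\in BV(\R),\qquad \operatorname{supp}(\rho_0,m_0)\subset[a_0,b_0],\qquad \essinf_{[a_0,b_0]}\rho_0>0 .
\end{equation}
Set $\MM=\int\rho_0\,dx$ and $\bar v=\MM^{-1}\int m_0\,dx$. At time $t$ the solution occupies an interval $I(t)=(a(t),b(t))$, whose endpoints move with the fluid. As in \cite{AC2}, \emph{time-asymptotic flocking} means that $|I(t)|$ stays bounded and that the oscillation of $v$ on $I(t)$ tends to zero.

The notion of solution in \cite{AC1,AC2} leaves the pressure at the two interfaces free, so a selection is needed. The construction there uses non-reflecting boundary conditions. We prescribe instead the same density $\rho_*>0$ at both interfaces. The two concentration terms then balance, and the equation solved inside the flock is exactly \eqref{eq:sys}; see Section~\ref{S2}. The distance from a uniform flock is measured by
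\[
q(t)=\big\|\ln(\rho/\rho_*)\big\|_{L^\infty(I(t))}+\tv\{\ln\rho;I(t)\}+\tv\{v;I(t)\}.
\]

\begin{theorem}\label{Th1}
Assume \eqref{hyp:K} and \eqref{hyp:data}, and let $\rho_*>0$. Then \eqref{eq:sys} has a global entropy weak solution with concentration and with interface density $\rho_*$. It conserves mass and momentum and admits time-asymptotic flocking. More precisely,
\begin{equation}\label{eq:main}
q(t)+\|v(\cdot,t)-\bar v\|_{L^\infty(I(t))}\le C\,q(0)\,e^{-\lambda t}\qquad\forall\,t\ge0,
\end{equation}
and $a(t)-\bar vt$, $b(t)-\bar vt$ converge at the same rate to the endpoints of an interval of length $\MM/\rho_*$. The rate $\lambda>0$ depends only on $K,\alpha,\MM,\rho_*$. The constant $C$ depends also on an upper bound for $q(0)$.
\end{theorem}

For $K\equiv K_0$ this contains \cite[Theorem 1.1]{AC2}, by Proposition~\ref{prop:cons}. On a circle no selection at the boundary is involved, and the same proof gives the following result.

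\begin{theorem}\label{Th2}
Let $K$ satisfy \eqref{hyp:K} on $\mathbb T=\R/\ell\Z$, and let $(\rho_0,m_0)\in BV(\mathbb T)$ with $\essinf\rho_0>0$. Then \eqref{eq:sys} has a global entropy weak solution on $\mathbb T$ that satisfies \eqref{eq:main} with $I(t)=\mathbb T$ and $\rho_*=\MM/\ell$.
\end{theorem}

In the following two cases we determine the best rate. In both, $\ell=\MM/\rho_*$.
\begin{itemize}
\item[(A)] Theorem~\ref{Th1} with $K\equiv K_0$. Here $k$ ranges over $\{\pi j/\ell\}_{j\ge1}$ and $d_k=K_0\MM$.
\item[(B)] Theorem~\ref{Th2} with any $K$. Here $k$ ranges over $\{2\pi j/\ell\}_{j\ge1}$ and $d_k=\rho_*\int_{\mathbb T}K(x)(1-\cos kx)\,dx$.
\end{itemize}

\begin{theorem}\label{Th3}
In cases {\rm(A)} and {\rm(B)}, set
\[
\omega=\inf_k\ \tfrac12\Big(d_k-\sqrt{(d_k^2-4\alpha^2k^2)_+}\Big)>0 .
\]
The solutions constructed in Theorems~\ref{Th1} and~\ref{Th2} satisfy \eqref{eq:main} for every $\lambda<\omega$, with $C$ depending on $\lambda$. For every $\lambda>\omega$ there are smooth data, with $q(0)$ arbitrarily small, whose solution does not satisfy $q(t)=O(e^{-\lambda t})$.
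\end{theorem}

For instance, in case (A) one has $\omega=K_0\MM/2$ whenever $2\pi\alpha\rho_*\ge K_0\MM^2$. We do not prove uniqueness, we do not treat unbounded kernels, and we do not determine the best rate in Theorem~\ref{Th1} for non-constant $K$.

The proof relies on the functional of Nishida~\cite{Ni}. It was combined with a nonlocal source in~\cite{PRV}, and it does not increase under constant friction~\cite{Da95,LNY,AG}. A non-constant kernel, however, creates new waves, and a short-range kernel gives no coercivity if the flock splits. We therefore begin with the energy, and show that it decays exponentially \emph{with constants that do not involve pointwise bounds on the density}. For small energy we use the usual cross term, as in~\cite{Da15,Choi,ACCi}. For large energy we use a two-point identity, in the spirit of interaction Morawetz estimates, which shows that the pressure prevents splitting. It supplies the connectivity that chain arguments for short-range kernels require, cf.~\cite{MPT}.

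The decay of the energy makes the production of waves integrable in time, and this bounds the total variation. To make the variation decay we use Dafermos' \emph{redistribution of damping}~\cite{Da95,Da13}, which is known to give exponential decay for small periodic data~\cite{Da15}. We show that a small enough redistribution contracts Nishida's functional for waves of any given size.

Section~\ref{S2} defines the solutions, and Section~\ref{S3} reduces the theorems to statements in Lagrangian coordinates. The energy is studied in Section~\ref{S4} and the waves in Section~\ref{S5}. The two are combined in Section~\ref{S6}.

\section{Setting of the problem}\label{S2}

Let $\Omega=\{(x,t):t>0,\ x\in I(t)\}$.

\begin{definition}\label{def:sol}
Let $t\mapsto(\rho,m)(\cdot,t)$ be continuous in $L^1(\R)$, locally bounded in $BV$, and equal to $(\rho_0,m_0)$ at $t=0$. Let $a<b$ be locally Lipschitz curves starting at $a_0,b_0$, with $a'=v(a+,t)$ and $b'=v(b-,t)$ a.e. Suppose that $(\rho,m)$ vanishes outside $\Omega$ and that $\essinf_\Omega\rho>0$. We call $(\rho,m)$ an \emph{entropy weak solution with concentration and with interface density $\rho_*$} if:
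\begin{itemize}
\item[(a)] $\rho(a(t)+,t)=\rho(b(t)-,t)=\rho_*$ for a.e.\ $t$;
\item[(b)] for all $\phi\in C_0^\infty(\R\times(0,\infty))$, one has $\iint(\rho\phi_t+m\phi_x)\,dxdt=0$ and
\begin{equation}\label{eq:weak}
\iint_\Omega\big\{m\phi_t+(\rho v^2+p(\rho))\phi_x+F\phi\big\}\,dxdt=\int_0^\infty p(\rho_*)\big[\phi(b(t),t)-\phi(a(t),t)\big]\,dt;
\end{equation}
\item[(c)] $\partial_t\eta+\partial_x\psi\le\eta_mF$ in $\mathcal D'(\Omega)$ for every convex entropy $\eta(\rho,m)$ with flux $\psi$.
\end{itemize}
\end{definition}

On $\mathbb T$ the interfaces, condition (a) and the right side of \eqref{eq:weak} are absent, and this is the usual definition.

\begin{proposition}\label{prop:cons}
Such a solution conserves $\int\rho\,dx$ and $\int m\,dx$. If $K\equiv K_0$, it is an entropy weak solution with concentration in the sense of \cite[Definition 2.1]{AC2}, and it conserves the extended momentum defined there.
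\end{proposition}

\begin{proof}
Take test functions that depend only on $t$ near $\overline\Omega$, and note that $\int F\,dx=0$ because $K$ is even. This gives the conservation laws.

The definition in \cite{AC2} has no condition (a). It uses the traces of the pressure on the right of \eqref{eq:weak}, and the force $K_0(M_1(t)\rho-\MM m)$. The extended momentum is $M_1(t)=\int m\,dx+P_b(t)-P_a(t)$, where
\[
P_b(t)=\int_0^te^{-K_0\MM(t-s)}p\big(\rho(b(s)-,s)\big)\,ds
\]
and $P_a$ is defined likewise. By (a) we have $P_a=P_b$. Hence $M_1(t)=\int m\,dx$, and that force equals $F$.
\end{proof}

For non-constant $K$ one could also let the point masses $P_a,P_b$ act on the bulk through the kernel. That changes the equation in $\Omega$, and we do not consider it.

\section{Outline of the proof}\label{S3}

We treat the free boundary case and the periodic case together, in four steps.

\medskip
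$\bullet$ Step 1: Normalization and Lagrangian coordinates.

Pass to the frame moving with velocity $\bar v$, and replace $t,v,\rho,K$ by $\alpha t$, $v/\alpha$, $\rho/\rho_*$, $\rho_*K/\alpha$. Then $\alpha=\rho_*=1$, $\bar v=0$, and the total mass is $\ell$. The mass variable $y$ ranges over $Y=(0,\ell)$ or $Y=\R/\ell\Z$. We write $u=1/\rho$ and $r=\ln\rho$, and keep the letter $v$ for the velocity.

A \emph{state} is a pair $U=(r,v)\in BV(Y)$ with $\int_Yv=0$ and, in the periodic case, $\int_Yu=\ell$. Let $\xi$ be the primitive of $u-1$ with zero mean. Up to a translation, the particle $y$ is located at $X(y)=y+\xi(y)$. We put
\[
\|U\|_1=\|u-1\|_{L^1(Y)}+\|v\|_{L^1(Y)},
\]
so that $\|\xi\|_\infty\le\|U\|_1$. The system becomes
\begin{equation}\label{eq:lag}
u_t-v_y=0,\qquad v_t+(1/u)_y=\cA:=\int_YK\big(X(y)-X(y')\big)\big(v(y')-v(y)\big)\,dy'.
\end{equation}

\begin{definition}\label{def:lag}
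A \emph{solution} on $[0,T]$ is a curve of states, bounded in $BV$ and Lipschitz in $L^1$, that satisfies \eqref{eq:lag} and
\begin{equation}\label{eq:entropy}
\partial_t\Big(\frac{v^2}2+u-1-\ln u\Big)+\partial_y\Big(\frac vu-v\Big)\le v\cA
\end{equation}
in distributions. In the free boundary case we also require $u(0+,t)=u(\ell-,t)=1$ for a.e.\ $t$.
\end{definition}

Concatenations of solutions are solutions. We use two standard facts about $BV$ weak solutions of the $p$-system with a bounded source \cite[Chapters IV and VIII]{DaBook}. First, the production of any entropy is concentrated on the jump set. Second, a jump dissipates the energy if and only if it is a Lax shock, that is, $v$ decreases across it from left to right; it then dissipates every convex entropy.

For a solution, $\xi_t-v$ is independent of $y$ and has zero mean. Hence $X_t=v$ and $X_y=u$. In the free boundary case set $a=X(0,\cdot)$ and $b=X(\ell,\cdot)$; these curves move with the traces of $v$. Define $\rho=1/u$ and $m=v/u$ at $x=X(y,t)$, and extend both by zero. Testing \eqref{eq:lag} with $\phi(X(y,t),t)$ gives
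\begin{equation}\label{eq:euler}
\rho_t+m_x=0,\qquad m_t+(\rho v^2+\rho-\mathbf 1_\Omega)_x=F,
\end{equation}
which is condition (b) of Definition~\ref{def:sol}. The entropy inequalities are preserved by this change of variables \cite{Wa}.

\medskip
$\bullet$ Step 2: Decay of the energy.

Let $E(t)=\int_Y(v^2/2+u-1-\ln u)\,dy$. The next result is proved in Section~\ref{S4}.

\begin{proposition}\label{prop:energy}
There is $c>0$, depending only on $K$ and $\ell$, with the following property. For every $E_0$ there is $C$ such that every solution with $E(0)\le E_0$ satisfies
\[
\|U(t)\|_1^2+E(t)\le C\,E(0)\,e^{-2ct}
\]
on its interval of definition.
\end{proposition}

\medskip
$\bullet$ Step 3: Local solutions.

For a jump $s$ of $r$ and a jump $z$ of $v$, set
\begin{equation}\label{eq:N}
N(s,z)=\max\Big\{|s|,\ z,\ 4\arsinh\frac{-z}{4\cosh(s/4)}\Big\}.
\end{equation}
For a right-continuous $U\in BV(Y)$, the \emph{linear functional} is
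\begin{equation}\label{eq:L}
L(U)=\sup_{y_0<\dots<y_J}\Big\{|r(y_0)|+\sum_{i=1}^JN\big(U(y_i)-U(y_{i-1})\big)+|r(y_J)|\Big\}.
\end{equation}
In the periodic case we omit the two end terms and require $y_J=y_0+\ell$. Along a solution we write $L(t)=L(U(t))$.

We also need a lower bound for the friction coefficient
\[
d(y)=\int_YK\big(X(y)-X(y')\big)\,dy'=(K*\rho)(X(y)).
\]
If $|r|\le n$, then $\underline d(n)\le d\le\bar d:=\ell\|K\|_\infty$, where
\[
\underline d(n)=e^{-n}\min_{0\le y\le\ell}\int_{-e^{-n}(\ell-y)}^{e^{-n}y}K\,dx\qquad\text{or}\qquad \underline d(n)=e^{-n}\int_{\mathbb T}K\,dx
\]
in the two cases. Set
\begin{equation}\label{eq:mu}
\kappa(n)=\frac{\underline d(n)}{2+n^2e^n},\qquad \mu(n)=e^{-n}\kappa(n).
\end{equation}
The function $\mu$ is positive, continuous and decreasing, and $\mu(0)=\underline d(0)/2$. The next result is proved in Section~\ref{S5}.

\begin{proposition}\label{prop:local}
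For every $\Lambda>0$ there are $\tau,C_\Lambda>0$ with the following property. Every state with $L(0)\le\Lambda$ is the initial value of two solutions on $[0,\tau]$, possibly equal, both with $L(t)\le C_\Lambda L(0)$. The solution \emph{of the first kind} satisfies
\begin{equation}\label{eq:first}
L(t)\le L(0)+C_0\int_0^t\big(1+\|v(s)\|_\infty\big)\|U(s)\|_1\,ds,
\end{equation}
where $C_0$ depends only on $K$ and $\ell$. The solution \emph{of the second kind} satisfies
\begin{equation}\label{eq:second}
L(\tau)\le e^{-\mu(C_\Lambda L(0))\tau}L(0)+C_\Lambda\sup_{0\le t\le\tau}\|U(t)\|_1 .
\end{equation}
\end{proposition}

\medskip
$\bullet$ Step 4: Global solutions.

We use solutions of the first kind until the energy is small, and solutions of the second kind afterwards. In Section~\ref{S6} this gives the Lagrangian form of our results.

\begin{theorem}\label{Th4}
Every state with $L(0)\le\Lambda$ is the initial value of a global solution such that
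\begin{equation}\label{eq:decayL}
L(t)\le C(\Lambda,\lambda)\,L(0)\,e^{-\lambda t}
\end{equation}
for every $\lambda<\min\{c,\mu(0)\}$. In cases {\rm(A)} and {\rm(B)}, \eqref{eq:decayL} holds for every $\lambda<\omega$.
\end{theorem}

\section{Decay of the energy}\label{S4}

Throughout this section $E(0)\le E_0$, and constants depend only on $K$, $\ell$, $E_0$.

\subsection{Small energy}
The flux in \eqref{eq:entropy} vanishes at the boundary, and $K$ is even. Therefore
\begin{equation}\label{eq:ED}
E'\le-D,\qquad D:=\frac12\iint K\big(X(y)-X(y')\big)|v(y)-v(y')|^2\,dydy'.
\end{equation}
From $(u-1)^2\le2\max\{u,1\}(u-1-\ln u)$ and the Cauchy--Schwarz inequality we get $\|u-1\|_1^2\le2E(\ell+\|u-1\|_1)$. Hence
\begin{equation}\label{eq:basic}
\|\xi\|_\infty\le\|U\|_1\le C\sqrt E,\qquad\text{and also}\qquad \|F\|_{L^1(dx)}=\|\cA\|_{L^1(dy)}\le C\sqrt D .
\end{equation}
Let $V=\int_Yv\xi\,dy$, so that $|V|\le CE$. Test the second equation of \eqref{eq:lag} with $\xi$. Since $(u-1)^2/u\ge u-1-\ln u$, we find
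\begin{equation}\label{eq:virial}
V'=\|v\|_2^2-\int_Y\frac{(u-1)^2}u\,dy+\int_Y\xi\cA\,dy\le\frac32\|v\|_2^2-\frac12E+CD .
\end{equation}

Choose $\delta\in(0,1]$, depending only on $K$ and $\ell$, such that $E\le\delta$ implies $\|\xi\|_\infty\le R/4$. In that regime
\[
D\ge\frac{K_0}2\iint_{|y-y'|<R/2}|v(y)-v(y')|^2\,dydy'\ge c_1\|v\|_2^2 .
\]
The last inequality follows by dividing $Y$ into intervals shorter than $R/4$, comparing the means of $v$ on neighbouring ones, and using $\int v=0$. For small $\eps>0$ we then have $|\eps V|\le E/2$ and $(E+\eps V)'\le-\eps E/2$. Consequently
\begin{equation}\label{eq:small}
E(s)\le\delta\quad\Longrightarrow\quad E(t)\le3E(s)e^{-2c(t-s)}\quad\text{for }t\ge s,
\end{equation}
where $c=\eps/6$ depends only on $K$ and $\ell$.

\subsection{Large energy}
Here we must rule out a flock that breaks into pieces too far apart to interact.

\begin{lemma}\label{lem:conn}
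Let $U_n$ be solutions on $[0,1]$ with $E_n(0)\le E_0$ and $\int_0^1D_n\,dt\to0$. Then $\int_0^1\|v_n\|_2^2\,dt\to0$.
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence, so we may assume that $D_n(t)\to0$ for a.e.\ $t$. We work with \eqref{eq:euler}. By \eqref{eq:basic} the supports lie in a fixed bounded set. The energy bounds $\int\rho_n\ln\rho_n\,dx$, $\int\rho_nv_n^2\,dx$ and $\|m_n\|_{L^1}$. Thus the $\rho_n(t)$ are equi-integrable, and $t\mapsto\int\rho_n\phi\,dx$ is equi-Lipschitz for each smooth $\phi$. Along a subsequence, $\rho_n(t)\rightharpoonup\rho(t)$ weakly in $L^1$ for every $t$, and $\int\rho_n\phi\to\int\rho\phi$ uniformly in $t$.

Let $J(t)$ be the interior of the convex hull of the support of $\rho(t)$. In the periodic case let $J(t)=\mathbb T$.

\smallskip
\emph{(i) $\rho(t_0)>0$ on $J(t_0)$ for every $t_0\in(0,1)$.} Let $Q\Subset J(t_0)$ be an open interval shorter than $R$. For $t$ near $t_0$ and $n$ large, $\rho_n(t)$ has mass on both sides of $Q$, so $Q\subset I_n(t)$. For $\phi_1,\phi_2\in C_0^\infty(Q)$ define
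\begin{align*}
Z_n(t)&=\int m_n\phi_1\int\rho_n\phi_2-\int m_n\phi_2\int\rho_n\phi_1\\
&=\iint\rho_n(x)\rho_n(\tilde x)\big(v_n(x)-v_n(\tilde x)\big)\phi_1(x)\phi_2(\tilde x)\,dxd\tilde x .
\end{align*}
Since $K(x-\tilde x)\ge K_0$ on $Q\times Q$, we have $|Z_n|\le C\sqrt{D_n}$. By \eqref{eq:euler} and \eqref{eq:basic},
\begin{align*}
Z_n'={}&\int\rho_n\phi_1'\int\rho_n\phi_2-\int\rho_n\phi_2'\int\rho_n\phi_1+O(\sqrt{D_n})\\
&+\iint\rho_n(x)\rho_n(\tilde x)\big(v_n(x)-v_n(\tilde x)\big)\big[v_n(x)\phi_1'(x)\phi_2(\tilde x)+v_n(\tilde x)\phi_1(x)\phi_2'(\tilde x)\big]\,dxd\tilde x .
\end{align*}
The double integral is $O(\sqrt{D_n})$ by the Cauchy--Schwarz inequality. Letting $n\to\infty$, we obtain
\[
\int\rho\phi_1'\int\rho\phi_2=\int\rho\phi_2'\int\rho\phi_1
\]
in the sense of distributions near $t_0$, and hence at $t_0$ by continuity.

If $\rho(t_0)\not\equiv0$ on $Q$, fix $\phi_2$ with $\int\rho\phi_2\ne0$. The identity then says that $\rho_x$ is a constant multiple of $\rho$ on $Q$. So $\rho(t_0)$ is either zero or a positive exponential on each such $Q$. Since $J(t_0)$ is connected and carries mass, (i) follows.

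\smallskip
\emph{(ii) Let $J^+(t)$ be the $R/4$-neighbourhood of $J(t)$. For a.e.\ $t$,}
\begin{equation}\label{eq:near}
\int_{J^+(t)}\rho_nv_n^2\,dx\to0,\qquad \|m_n(t)\|_{L^1}\to0 .
\end{equation}
Fix $t$ with $D_n(t)\to0$. Divide $J^+(t)$ into finitely many consecutive intervals $Q_i$ of length at most $R/2$, each meeting $J(t)$. By (i), the masses $\int_{Q_i}\rho_n$ have positive limits. Let $\bar v_{n,j}=\int_{Q_j}m_n/\int_{Q_j}\rho_n$. For $|i-j|\le1$, Jensen's inequality gives
\[
\int_{Q_i}\rho_n|v_n-\bar v_{n,j}|^2\,dx\le\frac{2D_n}{K_0\int_{Q_j}\rho_n}\to0 .
\]
Hence $\int_{J^+(t)}\rho_n|v_n-\bar v_{n,1}|^2\to0$. The mass outside $J^+(t)$ tends to zero, and by the energy bound so does the integral of $|m_n|$ there. Since $\int m_n=0$, it follows that $\bar v_{n,1}\to0$. This proves \eqref{eq:near}. In the periodic case the lemma now follows by dominated convergence.

\smallskip
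\emph{(iii) The interfaces.} It remains to exclude a thin, fast cloud outside $J^+(t)$. By \eqref{eq:near} we have $\rho_t=0$, so $J=(a_\infty,b_\infty)$ does not depend on $t$. Take a smooth non-decreasing $\phi$ with $\phi=0$ for $x\le b_\infty$ and $\phi=1$ for $x\ge b_\infty+R/4$. For large $n$ we have $\phi(a_n(t))=0$ for all $t$, and \eqref{eq:euler} gives
\[
\phi(b_n(t))=\int(\rho_nv_n^2+\rho_n)\phi'\,dx+\int F_n\phi\,dx-\frac d{dt}\int m_n\phi\,dx .
\]
Each term on the right tends to zero in $\mathcal D'(0,1)$. As $0\le\phi\le1$, the measure of $\{t:b_n(t)\ge b_\infty+R/4\}$ tends to zero. The same argument applies to $a_n$. Thus $I_n(t)\subset J^+$ outside a set of times whose measure tends to zero. Together with \eqref{eq:near} and $\|v_n\|_2^2\le2E_0$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
We claim that there is $\gamma>0$ such that every solution on $[0,1]$ with $E(0)\le E_0$ and $E(1)\ge\delta$ has $\int_0^1D\,dt\ge\gamma$. Otherwise Lemma~\ref{lem:conn} applies to a sequence with $E_n\ge\delta$ on $[0,1]$. Since $|V_n|\le C\|v_n\|_2$, inequality \eqref{eq:virial} then gives $E_n\to0$ in $\mathcal D'(0,1)$, a contradiction.

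By the claim and \eqref{eq:ED}, $E(t)\le\delta$ for $t\ge E_0/\gamma+1$. Before that time $E(t)\le E(0)$. We conclude by \eqref{eq:small} and \eqref{eq:basic}.
\end{proof}

\section{The linear functional}\label{S5}

\subsection{The strength of a jump}
Consider the Riemann problem for \eqref{eq:lag} with $\cA=0$ and jump $(s,z)$. It is solved by two waves whose sizes $\eps_1,\eps_2$ are positive for rarefactions and negative for shocks. They are determined by \cite{Ni}
\[
s=\eps_2-\eps_1,\qquad z=H(\eps_1)+H(\eps_2),\qquad H(\eps)=\begin{cases}\eps,&\eps\ge0,\\2\sinh(\eps/2),&\eps<0.\end{cases}
\]
The total strength $|\eps_1|+|\eps_2|$ equals $N(s,z)$. Indeed, the maximum in \eqref{eq:N} is attained by the first entry if $\eps_1\eps_2\le0$, by the second for two rarefactions, and by the third for two shocks. In the last case $-z=4\sinh\frac{|\eps_1|+|\eps_2|}4\cosh\frac s4$.

Part (ii) of the next lemma is a form of Nishida's interaction estimate. Part (iii) is the source of the decay.

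\begin{lemma}\label{lem:N}
\begin{itemize}
\item[(i)] $N\le\max\{|s|,|z|\}$, $|z|\le2\sinh(N/2)$, and $N$ is $1$-Lipschitz in $z$.
\item[(ii)] $N(s+s',z+z')\le N(s,z)+N(s',z')$.
\item[(iii)] Let $N(s,z)\le n$, $h>0$, $0\le hA,hB\le1$ and $B\ge An^2$. Then
\[
N\big((1-hA)s,(1-hB)z\big)\le e^{-h\nu}N(s,z),\qquad \nu=\min\Big\{A,\frac{B-An^2}{1+n}\Big\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is read off from \eqref{eq:N}.

In (ii) only the third entry needs attention. With $N=N(s,z)$ we have $|s|\le N$ and
\[
-z\le4\sinh\tfrac N4\cosh\tfrac s4=2\sinh\tfrac{N+s}4+2\sinh\tfrac{N-s}4 .
\]
Add the same inequality for $(s',z')$, and use that $\sinh$ is superadditive on $[0,\infty)$.

In (iii), the first entry and the positive part of the second are multiplied by at most $e^{-hA}$ and $e^{-hB}$. For the third entry let $z<0$. We have
\[
\ln\cosh\tfrac s4-\ln\cosh\tfrac{(1-hA)s}4\le hA\tfrac{s^2}{16}\le hAn^2 .
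\]
So the argument of $\arsinh$ is multiplied by at most $e^{-h(B-An^2)}$. For $0\le\zeta_0\le n$, the function $\zeta(\theta)=\arsinh(e^{-\theta}\sinh\zeta_0)$ satisfies
\[
\zeta'=-\tanh\zeta\le-\frac\zeta{1+\zeta}\le-\frac\zeta{1+n}\qquad(\theta\ge0).
\]
Integrating up to $\theta=h(B-An^2)$ gives (iii).
\end{proof}

By (ii), refining the partition does not decrease the sum in \eqref{eq:L}. Also, $L$ is lower semicontinuous under $L^1$ convergence, because the points $y_i$ may be taken in any set of full measure. For every state, (i) gives
\begin{equation}\label{eq:equiv}
\begin{gathered}
\|r\|_\infty\le L,\qquad \tv r\le L,\qquad \|v\|_\infty\le\tv v\le2\sinh(L/2),\\
L\le2\|r\|_\infty+\tv r+\tv v .
\end{gathered}
\end{equation}

\subsection{The homogeneous system}
The following is Nishida's theorem \cite{Ni}; see \cite{NS} for mixed problems. We recall the argument, since we need it for the functional \eqref{eq:L} and our boundary condition.

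\begin{lemma}\label{lem:hom}
If $\cA$ is replaced by $0$, every state is the initial value of a global solution with $L(t)\le L(0)$. Its Lipschitz constant in $L^1$ depends only on a bound for $L(0)$.
\end{lemma}

\begin{proof}
Use Glimm's scheme \cite{Gl}. At $y=0$, join the adjacent value $(r,v)$ to a value with $r=0$ by a single $2$-wave, which has strength $|r|$. At $y=\ell$ use a $1$-wave in the same way. For piecewise constant data, the total strength of the outgoing waves is then the value of $L$ on the data. The function $N$ is additive along rarefactions, so by Lemma~\ref{lem:N}(ii) this total also bounds $L$ on the exact solution until waves meet. Sampling cannot increase the supremum \eqref{eq:L}. Hence $L\le L(0)$ along the scheme.

Each sampling changes the mean of $(r,v)$ by $O(\Delta y)$. Thus the approximations stay bounded, and the CFL condition holds, for a time that depends only on a bound for $L(0)$. By Glimm's theorem a subsequence converges, for almost every sampling sequence, to an entropy solution with the stated bounds.

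For the approximations the flux $1/u-1$ vanishes on the boundary. The second equation therefore passes to the limit with test functions that need not vanish there, which gives the boundary condition. The limit conserves $\int v$, and also $\int u$ in the periodic case. So it consists of states, and we may iterate.
\end{proof}

\subsection{Redistribution of damping}
Fix $\kappa\ge0$. To a state $U=(r,v)$ associate the state $W=(r,w)$ with $w=v+\kappa\xi$. By Lemma~\ref{lem:N}(i),
\begin{equation}\label{eq:UW}
|L(U)-L(W)|\le\kappa\|u-1\|_1 .
\end{equation}
In these variables \eqref{eq:lag} reads
\begin{equation}\label{eq:red}
u_t-w_y=-\kappa(u-1),\qquad w_t+(1/u)_y=\cA+\kappa v,\qquad v=w-\kappa\xi .
\end{equation}
A time step of length $h$ for the source is
\begin{equation}\label{eq:step}
u^+=u-h\kappa(u-1),\qquad w^+=w+h(\cA+\kappa v).
\end{equation}
For small $h$ it maps states to states. Define
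\[
G(U)=\kappa\bar d\,\|u-1\|_1+\tv K\,\|v\|_1+\int_I|v|\,|K'*\rho|\,dx ,
\]
where $I=X(Y)$ and $K'$ is the distributional derivative of $K$, a finite measure.

\begin{lemma}\label{lem:step}
Let $L(W)\le n$ and $0\le\kappa\le\kappa(n)$. If $h\bar de^n\le1$, then
\begin{equation}\label{eq:stepL}
L(W^+)\le\exp(-h\kappa e^{-n})\,L(W)+hG(U).
\end{equation}
Moreover, with $C_0$ depending only on $K$ and $\ell$,
\begin{equation}\label{eq:G}
G(U)\le C_0\big(1+\|v\|_\infty\big)\|U\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Take a partition as in \eqref{eq:L}, and let $\Delta$ denote the increment from $y_{i-1}$ to $y_i$. Since $dr^+/dr=1-h\kappa/u^+$, we have
\[
\Delta r^+=(1-hA)\Delta r\qquad\text{with}\quad \kappa e^{-n}\le A\le\kappa e^n .
\]
The value $r=0$ is fixed by \eqref{eq:step}, so the end terms of \eqref{eq:L} are multiplied by at most $1-h\kappa e^{-n}$.

Write $\cA=-d\,v+g$, where $g=(K*m)\circ X$. Both $d$ and $g$ are Lipschitz, and $\tv g\le\tv K\,\|v\|_1$. With $B=d(y_{i-1})-\kappa$ we get
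\[
\Delta w^+=(1-hB)\Delta w+h\big[\kappa B\,\Delta\xi-v(y_i)\,\Delta d+\Delta g\big].
\]
By \eqref{eq:mu}, $B-An^2\ge\underline d(n)-\kappa-\kappa e^nn^2\ge\kappa$. Hence Lemma~\ref{lem:N}(iii) applies with $\nu\ge\kappa e^{-n}$. Together with Lemma~\ref{lem:N}(i) it gives
\[
N(\Delta W^+)\le\exp(-h\kappa e^{-n})N(\Delta W)+h\big[\kappa\bar d\,|\Delta\xi|+|v(y_i)|\,|\Delta d|+|\Delta g|\big].
\]
Sum over $i$ and refine the partition. The upper limit of $\sum|v(y_i)||\Delta d|$ is at most $\int_Y|v||d_y|\,dy=\int_I|v||K'*\rho|\,dx$. This proves \eqref{eq:stepL}.

Next, $|K'*\rho|\le\tv K+|K'|*|\rho-\mathbf 1_I|$, and $\|\rho-\mathbf 1_I\|_{L^1(dx)}=\|u-1\|_1$. Also $\int_I|v|\,dx\le\|v\|_1+\|v\|_\infty\|u-1\|_1$. Therefore
\[
\int_I|v||K'*\rho|\,dx\le\tv K\,\big(\|v\|_1+2\|v\|_\infty\|u-1\|_1\big).
\]
Since $\kappa\le\bar d$, we obtain \eqref{eq:G}.
\end{proof}

We also record that two states with $|r|,|\tilde r|\le n$ satisfy
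\begin{equation}\label{eq:Kcont}
\iint\big|K(X(y)-X(y'))-K(\tilde X(y)-\tilde X(y'))\big|\,dydy'\le C(n)\|\xi-\tilde\xi\|_\infty .
\end{equation}
This follows from the substitution $x=X(y)-X(y')$ and the bound $\int|K(x+\theta(x))-K(x)|\,dx\le2\|\theta\|_\infty\tv K$. Thus $\cA$ is continuous in $L^1$ on each set of states where $L$ is bounded. The same is true of $G$, because $L^1(dy)$ convergence in such a set implies bounded $L^1(dx)$ convergence of $\rho$ and $v\mathbf 1_I$.

\subsection{Proof of Proposition~\ref{prop:local}}
We may assume $L(0)>0$. By \eqref{eq:equiv} and \eqref{eq:UW}, there is $C_1=C_1(\Lambda)$ such that $L(W(0))\le C_1L(0)$ for all $\kappa\le\bar d$. Put $n=2C_1L(0)$. Choose $\kappa=0$ for the first kind and $\kappa=\kappa(n)$ for the second.

Define $W^h$ by applying Lemma~\ref{lem:hom} to $(r,w)$ on time intervals of length $h$, and \eqref{eq:step} at the end of each interval. As long as $L(W^h)\le n$, \eqref{eq:equiv} and \eqref{eq:G} give $G\le C_2(\Lambda)n$. So, for small $h$, the bound $L(W^h)\le n$ persists up to the time $\tau=1/(4C_2)$. In addition,
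\[
\|W^h(t)-W^h(s)\|_{L^1}\le C(|t-s|+h).
\]
By Helly's theorem, a subsequence converges in $L^1$, uniformly on $[0,\tau]$, to a Lipschitz curve of states $W$ with $L(W)\le n$.

The source terms are continuous, so $W$ solves \eqref{eq:red}. The second equation, with flux $1/u-1$, holds for test functions up to the boundary, which gives the boundary condition. The first equation says $u_t=v_y$, whence $\xi_t=v$. It follows that $U=(r,w-\kappa\xi)$ solves \eqref{eq:lag}.

Each step \eqref{eq:step} changes the energy density of $W^h$ by $O(h)$. Hence the left side of \eqref{eq:entropy}, written for $W$, is bounded above by a constant, and the jumps of $W$ are Lax shocks. Since $\xi$ is Lipschitz, $U$ has the same jumps. So $U$ satisfies \eqref{eq:entropy}.

Finally, iterate \eqref{eq:stepL} and let $h\to0$. By the lower semicontinuity of $L$ and the continuity of $G$,
\[
L(W(t))\le\exp(-\kappa e^{-n}t)\,L(W(0))+\int_0^tG(U(s))\,ds .
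\]
For $\kappa=0$ this gives \eqref{eq:first}, by \eqref{eq:G}. For $\kappa=\kappa(n)$ it gives \eqref{eq:second}, by \eqref{eq:UW}, \eqref{eq:G} and the monotonicity of $\mu$. The bound $L(t)\le C_\Lambda L(0)$ follows from $L(W)\le n$ and \eqref{eq:UW}. \qed

\section{Exponential convergence}\label{S6}

Fix an initial state with $L_0:=L(0)\le\Lambda$. Constants may now depend on $\Lambda$ and on the rates under consideration. Since $E(0)\le CL_0^2$, Proposition~\ref{prop:energy} shows that every solution with this initial value satisfies
\begin{equation}\label{eq:L1}
\|U(t)\|_1\le CL_0e^{-ct}.
\end{equation}

\subsection{A uniform bound}
\begin{lemma}\label{lem:unif}
There is $C_*=C_*(\Lambda)$ such that every finite concatenation of solutions of the first kind satisfies $L(t)\le C_*L_0$.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:first} is preserved by concatenation. The bound for $\|v\|_\infty$ in \eqref{eq:equiv} is exponential in $L$, so we need a better one. Since $z\le N(s,z)$, the increasing variation of $v$ is at most $L$. The total increment of $v$ over $Y$ is $\frac d{dt}|I(t)|$, where $|I(t)|=\int_Yu\,dy$. Hence
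\[
\|v\|_\infty\le\tv v\le2L(t)-\frac d{dt}|I(t)|\qquad\text{for a.e. }t.
\]
Insert this and \eqref{eq:L1} in \eqref{eq:first}:
\[
L(t)\le L_0+CL_0\int_0^te^{-cs}\Big(1+2L(s)-\frac d{ds}|I(s)|\Big)\,ds .
\]
By \eqref{eq:L1}, $|I(s)|$ is bounded, so an integration by parts bounds the contribution of the last term. Thus $L(t)\le CL_0+C\int_0^te^{-cs}L(s)\,ds$, and Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Decay of the linear functional}\label{S6.2}
Apply Proposition~\ref{prop:local} with the bound $\Lambda_1=C_*\Lambda$, and let $\tau$ be the resulting time. Put $t_j=j\tau$ and $n_j=L(t_j)$. On $[t_j,t_{j+1}]$ we use a solution of the first kind if $j<j_0$ and of the second kind if $j\ge j_0$, with $j_0$ chosen below. By Lemma~\ref{lem:unif} the construction reaches $t_{j_0}$, and $n_{j_0}\le C_*L_0\le\Lambda_1$.

For $j\ge j_0$, as long as $n_j\le\Lambda_1$, we have
\begin{equation}\label{eq:rec}
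n_{j+1}\le e^{-\mu(Cn_j)\tau}n_j+C\sup_{[t_j,t_{j+1}]}\|U\|_1,\qquad \sup_{[t_j,t_{j+1}]}L\le Cn_j .
\end{equation}
Let $\theta=e^{-\mu(C\Lambda_1)\tau}<1$. By \eqref{eq:L1}, $n_{j+1}\le\theta n_j+CL_0e^{-ct_j}$. Choose $j_0=j_0(\Lambda)$ so large that the last term is at most $(1-\theta)\Lambda_1$ for $j\ge j_0$. Then $n_j\le\Lambda_1$ for all $j$, and the solution is global.

The same recursion shows that $n_j\le CL_0\theta_1^j$ for some $\theta_1=\theta_1(\Lambda)<1$. Therefore
\begin{equation}\label{eq:mulim}
\mu(Cn_j)\to\mu(0)\quad\text{as }j\to\infty,\ \text{ uniformly for }L_0\le\Lambda .
\end{equation}
Using \eqref{eq:mulim} and \eqref{eq:L1} in \eqref{eq:rec}, we obtain \eqref{eq:decayL} for every $\lambda<\min\{c,\mu(0)\}$. This is the first part of Theorem~\ref{Th4}.

\subsection{The optimal rate}\label{S6.3}
Assume (A) or (B), in the normalized variables. The numbers $d_k$ are positive and tend to $\underline d(0)$. Hence $0<\omega\le\underline d(0)/2=\mu(0)$.

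Let $\{e_k\}$ be the orthonormal basis of the mean-zero functions in $L^2(Y)$ formed by $\cos ky$ in case (A), and by $\cos ky$ and $\sin ky$ in case (B). The symmetric operator
\[
\mathcal Lv(y)=\int_YK(y-y')\big(v(y)-v(y')\big)\,dy'
\]
satisfies $\mathcal Le_k=d_ke_k$. Put $z_k=\int_Y\xi e_k\,dy$, so that $\dot z_k=\int_Yve_k\,dy$. Test \eqref{eq:lag} with $e_k$ and use $1/u-1=-\xi_y+(u-1)^2/u$. This gives
\begin{equation}\label{eq:ode}
\ddot z_k+d_k\dot z_k+k^2z_k=f_k:=\int_Y\frac{(u-1)^2}u\,e_k'\,dy+\int_Y(\cA+\mathcal Lv)\,e_k\,dy .
\end{equation}
By \eqref{eq:Kcont}, $\|\cA+\mathcal Lv\|_1\le C\|v\|_\infty\|\xi\|_\infty$. The functions $e_k'/k$ are orthonormal, and $\sum k^{-2}<\infty$. Thus
\begin{equation}\label{eq:f}
\Big(\sum_k|f_k/k|^2\Big)^{1/2}\le CL(t)^2 .
\end{equation}

The vector $(z_k,\dot z_k/k)$ solves a linear system with forcing $(0,f_k/k)$ and matrix
\[
B_k=\begin{pmatrix}0&k\\-k&-d_k\end{pmatrix},
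\]
whose eigenvalues have real part at most $-\omega$. We have $(B_k+d_k/2)^2=-(k^2-d_k^2/4)$, and so $\|e^{tB_k}\|\le3e^{-d_kt/2}$ whenever $k\ge d_k$. Only finitely many $k$ remain. Hence, for each $\lambda<\omega$, $\|e^{tB_k}\|\le C_\lambda e^{-\lambda t}$ uniformly in $k$.

Set $|U|_*^2=\sum_k(z_k^2+\dot z_k^2/k^2)$. The embedding $BV\subset L^1$ is compact, so Ehrling's lemma and \eqref{eq:equiv} give, for every $\eps>0$,
\begin{equation}\label{eq:Ehr}
\|U\|_1\le\eps L(U)+C_\eps|U|_* .
\end{equation}

Suppose that \eqref{eq:decayL} holds for some $\lambda>0$, and let $\lambda'<\min\{2\lambda,\omega\}$. Duhamel's formula and \eqref{eq:f} give $|U(t)|_*\le CL_0e^{-\lambda't}$. By \eqref{eq:rec} and \eqref{eq:Ehr},
\[
n_{j+1}\le\big(e^{-\mu(Cn_j)\tau}+C\eps\big)n_j+C_\eps L_0e^{-\lambda't_j}.
\]
Since $\lambda'<\mu(0)$, \eqref{eq:mulim} shows that, for small $\eps$ and large $j$, the bracket is bounded by a constant smaller than $e^{-\lambda'\tau}$. So \eqref{eq:decayL} holds with $\lambda'$. Finitely many repetitions reach any rate below $\omega$. This completes the proof of Theorem~\ref{Th4}.

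\begin{lemma}\label{lem:opt}
Let $\lambda>\omega$. There is $k$ such that, for all small $\eps>0$, the solution of Theorem~\ref{Th4} with data $u=1$, $v=\eps e_k$ does not satisfy $L(t)=O(e^{-\lambda t})$.
\end{lemma}

\begin{proof}
Choose $k$ and a root $\sigma$ of $\sigma^2+d_k\sigma+k^2=0$ with $-\operatorname{Re}\sigma<\min\{\lambda,3\omega/2\}$. By \eqref{eq:ode}, the function $\zeta=\dot z_k+(d_k+\sigma)z_k$ satisfies $\dot\zeta=\sigma\zeta+f_k$ and $\zeta(0)=\eps$. If $L(t)=O(e^{-\lambda t})$, then $e^{-\sigma t}\zeta(t)\to0$, and so
\[
\eps=-\int_0^\infty e^{-\sigma t}f_k(t)\,dt .
\]
By \eqref{eq:f}, and \eqref{eq:decayL} with the rate $3\omega/4$, we have $|f_k|\le C\eps^2e^{-3\omega t/2}$. This gives $\eps\le C\eps^2$, which is false for small $\eps$.
\end{proof}

\subsection{Proof of Theorems~\ref{Th1}--\ref{Th3}}
After the normalization of Section~\ref{S3}, the initial data define a state. Take the global solution of Theorem~\ref{Th4} and return to Eulerian coordinates. By \eqref{eq:equiv}, $L$ and $q$ are comparable on bounded sets, and they control $\|v\|_\infty$. Hence \eqref{eq:decayL} yields \eqref{eq:main}. In particular the density is bounded above and away from zero on its support for all time. By Step~1 we obtain a solution in the sense of Definition~\ref{def:sol}, and Proposition~\ref{prop:cons} gives the conservation laws.

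In the free boundary case, $a(t)=\xi(0,t)$ and $b(t)=\ell+\xi(\ell,t)$, with $\|\xi\|_\infty\le CL(t)$. This proves the convergence of the interfaces. Undoing the normalization multiplies all rates by $\alpha$ and restores the drift $\bar vt$. Theorems~\ref{Th1} and~\ref{Th2} follow. Theorem~\ref{Th3} follows from the second part of Theorem~\ref{Th4} and Lemma~\ref{lem:opt}. \qed

\begin{thebibliography}{99}

\bibitem{AChC} D.~Amadori, F.~A.~Chiarello and C.~Christoforou, Euler-flocking system with nonlocal dissipation in 1D: periodic entropy solutions, arXiv:2410.20493.

\bibitem{AC1} D.~Amadori and C.~Christoforou, $BV$ solutions for a hydrodynamic model of flocking-type with all-to-all interaction kernel, {\it Math. Models Methods Appl. Sci.} {\bf 32} (2022), 2295--2357.

\bibitem{AC2} D.~Amadori and C.~Christoforou, Unconditional flocking for weak solutions to self-organized systems of Euler-type with all-to-all interaction kernel, arXiv:2309.01939.

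\bibitem{ACCi} D.~Amadori, C.~Christoforou and G.~Cipollone, Decay of periodic entropy solutions to Euler-alignment systems with non-constant kernel, arXiv:2606.14446.

\bibitem{AG} D.~Amadori and G.~Guerra, Global $BV$ solutions and relaxation limit for a system of conservation laws, {\it Proc. Roy. Soc. Edinburgh Sect. A} {\bf 131} (2001), 1--26.

\bibitem{CCYZ} J.~A.~Carrillo, G.-Q.~Chen, D.~Yuan and E.~Zatorska, Global solutions of the one-dimensional compressible Euler equations with nonlocal interactions via the inviscid limit, preprint (2024).

\bibitem{Choi} Y.-P.~Choi, The global Cauchy problem for compressible Euler equations with a nonlocal dissipation, {\it Math. Models Methods Appl. Sci.} {\bf 29} (2019), 185--207.

\bibitem{CS} F.~Cucker and S.~Smale, Emergent behavior in flocks, {\it IEEE Trans. Automat. Control} {\bf 52} (2007), 852--862.

\bibitem{Da95} C.~M.~Dafermos, A system of hyperbolic conservation laws with frictional damping, {\it Z. Angew. Math. Phys.} {\bf 46} (1995), S294--S307.

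\bibitem{Da13} C.~M.~Dafermos, Redistribution of damping in hyperbolic systems of conservation laws, {\it Atti Accad. Peloritana Pericolanti} {\bf 91} (2013), Suppl.~1, A7.

\bibitem{Da15} C.~M.~Dafermos, Periodic $BV$ solutions of hyperbolic balance laws with dissipative source, {\it J. Math. Anal. Appl.} {\bf 428} (2015), 405--413.

\bibitem{DaBook} C.~M.~Dafermos, {\it Hyperbolic Conservation Laws in Continuum Physics}, 4th ed., Springer, Berlin, 2016.

\bibitem{Gl} J.~Glimm, Solutions in the large for nonlinear hyperbolic systems of equations, {\it Comm. Pure Appl. Math.} {\bf 18} (1965), 697--715.

\bibitem{KMT} T.~Karper, A.~Mellet and K.~Trivisa, Hydrodynamic limit of the kinetic Cucker--Smale flocking model, {\it Math. Models Methods Appl. Sci.} {\bf 25} (2015), 131--163.

\bibitem{LNY} T.~Luo, R.~Natalini and T.~Yang, Global $BV$ solutions to a $p$-system with relaxation, {\it J. Differential Equations} {\bf 162} (2000), 174--198.

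\bibitem{MPT} J.~Morales, J.~Peszek and E.~Tadmor, Flocking with short-range interactions, {\it J. Stat. Phys.} {\bf 176} (2019), 382--397.

\bibitem{Ni} T.~Nishida, Global solution for an initial boundary value problem of a quasilinear hyperbolic system, {\it Proc. Japan Acad.} {\bf 44} (1968), 642--646.

\bibitem{NS} T.~Nishida and J.~Smoller, Mixed problems for nonlinear conservation laws, {\it J. Differential Equations} {\bf 23} (1977), 244--269.

\bibitem{PRV} F.~Poupaud, M.~Rascle and J.-P.~Vila, Global solutions to the isothermal Euler--Poisson system with arbitrarily large data, {\it J. Differential Equations} {\bf 123} (1995), 93--121.

\bibitem{Wa} D.~H.~Wagner, Equivalence of the Euler and Lagrangian equations of gas dynamics for weak solutions, {\it J. Differential Equations} {\bf 68} (1987), 118--136.

\end{thebibliography}
\end{document}
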